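\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\yw}{\langle y\rangle}
\newcommand{\zw}{\langle z\rangle}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}

\begin{document}
\title{Local existence and uniqueness for the two-dimensional unsteady
inhomogeneous Prandtl equations by a contraction argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
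\maketitle

\begin{abstract}
We give a shorter proof of the local well-posedness theorem of Gao, Peng and
Yao for the unsteady Prandtl equations with variable density. In a stretched
Crocco variable the system loses no derivative, so one contraction gives both
existence and uniqueness. The change of variable preserves the weighted $H^6$
class of the theorem. No artificial viscosity and no higher order boundary
identities are needed. We also remove the upper bound on the decay exponent,
and correct the original statement in two places where examples show that it
cannot hold as written.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the inhomogeneous Prandtl equations in
$\Omega=\mathbb T\times\mathbb R^+$ with a constant outer flow
$(\vr_\infty,u_\infty)$:
\begin{equation}\label{Pr}
\left\{\begin{aligned}
&\rho_t+u\rho_x+v\rho_y=0,\qquad \rho(u_t+uu_x+vu_y)=u_{yy},\qquad u_x+v_y=0,\\
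&(u,v)|_{y=0}=0,\qquad \lim_{y\to\infty}(\rho,u)=(\vr_\infty,u_\infty),\qquad
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.
\end{equation}
Here $\rho$ is the density and $(u,v)$ is the velocity. Our aim is a short
proof of \cite[Theorem 1.1]{GPY}. The second theorem of \cite{GPY}, on the
steady equations, is a separate result and is not treated here. We first
recall the closest earlier work.

\medskip
\textbf{(I) Results for constant density.}
Oleinik constructed local solutions with $u_y>0$ by Crocco's transformation,
which takes $u$ as the vertical coordinate \cite{OS}. Alexandre, Wang, Xu and
Yang \cite{AWXY} and Masmoudi and Wong \cite{MW} obtained Sobolev theories in
the physical variables, using a cancellation between the equations for $u$
and $u_y$. The compatibility conditions for such a theory are written out by
Xu and Zhang \cite{XZ}. Jia, Lei and Yuan \cite{JLY} recently proved global
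regularity for an inflow problem. Their paper contains a local theory in
Crocco variables, by weighted energy estimates, for smoother data. For MHD
boundary layers, a change of vertical coordinate followed by Picard iteration
appears in \cite[Section 5]{LXY} and \cite{HLY}, with a loss of regularity on
returning to the physical variables.

\medskip
\textbf{(II) Results for variable density.}
Gao, Peng and Yao \cite{GPY} extended the method of \cite{MW} to \eqref{Pr}.
They add a horizontal viscosity, introduce a good unknown for the density,
and compute $\p_y^ku$ on the wall for $k=4,6,8$. Uniqueness is a separate
argument. We know of no other proof of their theorem.

\medskip
\textbf{Definitions.}
Put $\yw=1+y$, $\p^\al=\p_x^{\al_1}\p_y^{\al_2}$ and
$Z^\al=\yw^{\al_2}\p^\al$. The spaces $L^2_\la$, $H^m_\la$, $C^k_\la$ have the
norms
\[
\|f\|_\la=\|\yw^\la f\|_{L^2},\qquad
\|f\|_{m,\la}^2=\sum_{|\al|\le m}\|Z^\al f\|_\la^2,\qquad
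|f|_{k,\la}^2=\sup_\Omega\sum_{|\al|\le k}|\yw^\la Z^\al f|^2 .
\]
We write $w=u_y$, $\vr=\rho-\vr_\infty$, $a=1/\rho$, and
$f_g=\p_x^6f-(f_y/w)\p_x^6u$ for $f=w,\vr$. Let $\sum'$ be the sum over
$|\al|\le6$, $\al_1\le5$. The energy and dissipation of \cite{GPY} are
\begin{align*}
\E(t)&={\sum}'\big(\|Z^\al w\|_\gm^2+\|Z^\al\vr\|_\sg^2\big)
+\|w_g\|_\gm^2+\|\vr_g\|_\gm^2+|w|_{2,\sg}^2,\\
\D(t)&={\sum}'\|Z^\al w_y\|_\gm^2+\|\p_yw_g\|_\gm^2 .
\end{align*}
Let $\D_\rho$ be $\D$ with the factor $\rho^{-1/2}$ inside each norm. The
equations
\begin{equation}\label{dt}
u_t=aw_y-uu_x-vw,\qquad v=-\int_0^yu_x\,dy',\qquad \vr_t=-u\vr_x-v\vr_y
\end{equation}
determine the formal time derivatives at $t=0$ from the data. We call the
data \emph{compatible} if $u_0|_{y=0}=0$, $u_0\to u_\infty$ as $y\to\infty$,
and
\begin{equation}\label{cc}
\p_t^jw_y=0\quad\text{at }t=y=0,\qquad j=0,1,2.
\end{equation}

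\begin{theo}\label{main}
Let $\gm>\frac32$, $\sg>\gm+\frac12$, $\delta>0$ and
$\kappa_2\ge4\kappa_1>0$. Let the data be compatible, with
\[
\E(0)<\infty,\qquad \yw^\sg w_0\ge2\delta,\qquad
2\kappa_1\le\rho_0\le\kappa_2/2 .
\]
There are $T_0,C>0$, depending only on
$\E(0),\gm,\sg,\delta,\kappa_1,\kappa_2$, such that \eqref{Pr} has a unique
classical solution on $[0,T_0]$ with bounded $\E$ and
\begin{equation}\label{bounds}
\yw^\sg w\ge\delta,\qquad \kappa_1\le\rho\le\kappa_2 .
\end{equation}
This solution satisfies
\begin{equation}\label{sharp}
\E(t)+2\int_0^t\D_\rho\,d\tau\le\E(0)+Ct^{1/6},\qquad
\sup_{[0,T_0]}\E+\int_0^{T_0}\D_\rho\,dt\le2\E(0).
\end{equation}
Moreover,
\begin{equation}\label{two}
\sup_{[0,T]}\E+\int_0^T\D\,dt\le2\E(0)
\end{equation}
holds with $T=T_0$ if $\kappa_2<4$, and for every $\kappa_2$ with some $T>0$
depending on the data.
\end{theo}

\begin{rema}
The statement in \cite{GPY} omits \eqref{cc}. It also asserts \eqref{two}, for
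every $\kappa_2$, with $T$ depending only on $\E(0)$ and the parameters.
Appendix \ref{appB} shows that \eqref{cc} is necessary, and that this uniform
version of \eqref{two} is false when $\kappa_2>4$. The factor $\rho^{-1/2}$ of
$\D_\rho$ is already present in \cite[Proposition 3.1]{GPY}.
\end{rema}

\begin{rema}
The hypothesis $\sg\le2\gm-1$ of \cite{GPY} is not needed.
\end{rema}

Section \ref{sec2} introduces the change of variable. Section \ref{sec3}
treats the linearized equations, and Section \ref{sec4} proves Theorem
\ref{main}. The standard inequalities are collected in Appendix \ref{appA}.

\section{Difficulties and outline of our approach}\label{sec2}

The first difficulty is that $v$ loses an $x$-derivative. We remove $v$ by
Crocco's transformation, stretched so that the new coordinate $z$ is
comparable to $y$:
\[
u(t,x,y)=U(z):=u_\infty\big(1-\zw^{1-\sg}\big).
\]
Write $y=Y(t,x,z)$, let $W(t,x,z)=w(t,x,y)$, and keep the letters $\vr,a$ in
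both coordinate systems. Put $q=W/U'=1/Y_z$, so that $\p_y=q\p_z$. The
material derivative is
\begin{equation}\label{Dt}
D_t=\p_t+u\p_x+v\p_y=\p_t+U\p_x+V\p_z,\qquad v=Y_t+UY_x+VY_z .
\end{equation}
The momentum equation $D_tu=aw_y$ says that $V=aqW_z/U'$. Also
\[
(u_x+v_y)Y_z=\p_tY_z+U\p_xY_z+\p_z(VY_z),\qquad Y_z=U'/W,\qquad VY_z=aW_z/U' .
\]
Hence \eqref{Pr} becomes
\begin{equation}\label{Cr}
\left\{\begin{aligned}
&W_t+UW_x=q^2(aW_z)_z+\sg\zw^{-1}q^2aW_z,\qquad W_z|_{z=0}=0,\\
&\vr_t+U\vr_x+V\vr_z=0,\qquad V=aqW_z/U' .
\end{aligned}\right.
\end{equation}
Conversely, a solution of \eqref{Cr} with $q$ bounded above and below gives a
solution of \eqref{Pr}: set $Y=\int_0^zq^{-1}dz'$, define $v$ by \eqref{Dt},
and read the computation backwards.

The compatibility conditions carry over. Under \eqref{cc}, the functions
$u,v,u_t,v_t$ vanish at $t=y=0$, so $D_t^jw_y=0$ there for $j\le2$. By the
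chain rule, these formal derivatives do not depend on the coordinates. Now
$w_y=qW_z$, $U(0)=0$, and $V$ is a multiple of $W_z$. Induction on $j$ gives
\begin{equation}\label{ccC}
\p_t^jW_z=0\quad\text{at }t=z=0,\qquad j=0,1,2 .
\end{equation}

The second difficulty is that high derivatives of $q$ may grow at infinity,
because $\gm<\sg-\frac12$. We therefore work in
\[
X^k=H^6_\gm\cap C^k_\sg\quad(k=1,2),\qquad \A=H^6_{\gm-\sg}\cap C^2_0 .
\]
By Moser's inequality, $\A$ is an algebra and the change of variable preserves
$X^k$ (Lemmas \ref{moser} and \ref{change}).

The third difficulty is that normal derivatives satisfy no usable boundary
condition. In a thin layer along the wall we replace $\p_y^2$ by a multiple of
$\p_t$, which respects the Neumann condition. The error is of lower order and
is never computed (Lemma \ref{wall}).

The linear lemmas are used twice: in the variable $z$ to construct the
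solution, and in the variable $y$ to get the constants in \eqref{sharp}. The
good unknowns of \cite{AWXY,MW,GPY} play no part in the iteration or in the
contraction. We estimate them at the end because they occur in $\E$.

\section{A priori estimates for the linearized equations}\label{sec3}

Throughout, $0<T\le1$ and $L^p_t$ refers to $(0,T)$. The \emph{order} of
$\p_t^j\p^\al$ is $2j+|\al|$. We write $f\in\HH^m$, respectively
$f\in\HH^m_2$, if all derivatives of $f$ of order at most $m$ lie in
$L^\infty_tL^2_{-N}$, respectively $L^2_tL^2_{-N}$, for some $N$. If
$f\in\HH^m$, its derivatives of order at most $m-2$ are bounded by a power of
$\yw$, by \eqref{sob}. All membership statements are quantitative: the bounds
and exponents in a conclusion depend only on those in the hypotheses, and not
on $T$. We fix a smooth cutoff $\chi$, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$.

Let $(W_0,\vr_0)\in X^2\times X^1$ satisfy \eqref{ccC}, and let $(W_1,\vr_1)$
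be the formal value of $\p_t(W,\vr)$ at $t=0$ given by \eqref{Cr}. Given
$(\bar W,\bar\vr)$, put $\bar q=\bar W/U'$ and
$\bar a=1/(\vr_\infty+\bar\vr)$. We solve first for $W$ and then for $\vr$ in
\begin{equation}\label{lin}
\left\{\begin{aligned}
&W_t+UW_x=\bar q^2(\bar aW_z)_z+\sg\zw^{-1}\bar q^2\bar aW_z,\qquad W_z|_{z=0}=0,\\
&\vr_t+U\vr_x+V\vr_z=0,\qquad V=\bar aqW_z/U',\qquad q=W/U',
\end{aligned}\right.
\end{equation}
with data $(W_0,\vr_0)$. Set
$\N=\|W\|_{6,\gm}^2+|W|_{2,\sg}^2+\|\vr\|_{6,\gm}^2+|\vr|_{1,\sg}^2$.

\begin{prop}\label{step}
Let $(\bar W,\bar\vr)\in L^\infty_t(X^2\times X^1)\cap\HH^6$. Assume that
$\bar q$ and $\vr_\infty+\bar\vr$ have positive lower bounds, and that
\begin{equation}\label{jet}
(\bar W,\bar\vr)|_{t=0}=(W_0,\vr_0),\qquad
\p_t(\bar W,\bar\vr)|_{t=0}=(W_1,\vr_1)\ \text{ for }z<1 .
\end{equation}
Then \eqref{lin} has a solution with $W_z\in L^2_tH^6_\gm$ and
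\[
\N(t)\le\N(0)+Ct^{1/6},\qquad \inf q(t)\ge\inf q(0)-Ct .
\]
\end{prop}

We first study the scalar equation
\begin{equation}\label{L}
g_t+b_1g_x+b_2g_y=\beta(ag_y)_y,\qquad g_y|_{y=0}=0,
\end{equation}
under the following standing hypotheses.
\begin{itemize}
\item[(H)] $b_1,b_2,\beta,a,a_y\in L^\infty_tC^2_0$, and $\beta,a$ have positive
lower bounds. Also $b_1,\beta,a\in\HH^6$, and every derivative of $b_2$ of
order at most six, except possibly $\p_x^6b_2$, lies in $\HH^0$.
\end{itemize}
The equation reads $Pg=0$, where
\[
P=\p_t+b_1\p_x+c\,\p_y-\p_y(b\,\p_y),\qquad b=a\beta,\qquad c=b_2+a\beta_y .
\]
The boundary conditions (N) and (D) for $P$ are defined before Lemma
\ref{energy}. We need two identities.

First, a derivative $\Gamma$ of order $m\le6$ satisfies
\begin{equation}\label{comm}
P\Gamma g=F_\Gamma+\p_yG_\Gamma,\qquad
F_\Gamma=-[\Gamma,b_1]g_x-[\Gamma,c]g_y,\qquad G_\Gamma=[\Gamma,b]g_y .
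\end{equation}
When $m=6$, we rewrite the term $-a(\p_y\Gamma\beta)g_y$ of $F_\Gamma$ as
$(\Gamma\beta)(ag_y)_y-\p_y\big(a(\Gamma\beta)g_y\big)$ and move the second
part into $G_\Gamma$. Each term of $F_\Gamma$ and $G_\Gamma$ is then a product
of derivatives of $b_1,b_2,\beta,a$ and one derivative of $g$. No factor has
order above six, and the total order is at most $m+2$. If $\Gamma$ is
\emph{tangential}, that is, contains no $\p_y$, differentiating the weak
formulation shows that \eqref{comm} holds with (N).

Second, repeated use of $bg_{yy}=g_t+b_1g_x+(b_2-\beta a_y)g_y$ gives
\begin{equation}\label{red}
\p_t^j\p_x^k\p_y^{2i+e}g=b^{-i}\,\p_t^{j+i}\p_x^k\p_y^eg+r,\qquad e\in\{0,1\}.
\end{equation}
If the left side has order $m$, then, up to powers of $1/b$, the remainder $r$
is a sum of products of the same kind. Their total order is at most $m$, each
factor has order at most $m-1$, and $b_2$ is differentiated at most $m-2$
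times.

\subsection{Regularity with polynomial growth}

This is the classical argument by tangential derivatives and the equation.

\begin{lemm}\label{reg}
Assume also that $b_1=b_1(y)$ and $b_2\in\HH^6$. Let $g(0)\in H^6_\gm$, and let
the formal values of $\p_t^jg_y$ at $t=y=0$ vanish for $j\le2$. Then the weak
solution of \eqref{L} satisfies $g\in\HH^6$ and $g_y\in\HH^6_2$.
\end{lemm}

\begin{proof}
One rule handles all products in \eqref{comm} and \eqref{red}. If the
coefficient factors have total order at most four, they are bounded by a power
of $\yw$. Otherwise their product lies in $\HH^0$ and the derivative of $g$
has order at most $m-3$, so that \eqref{sob} applies to it when
$g\in\HH^{m-1}_2$ or $g\in\HH^{m-1}$.

\textbf{Step 1.} We prove by induction on $m\le6$ that:
\begin{itemize}
\item[(a)] for tangential $\Gamma$ of order at most $m$, $\Gamma g$ is the
solution of \eqref{comm}, (N) given by Lemma \ref{energy}, with its formal
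initial value and some weight $-N$; in particular $\Gamma g\in\HH^0$ and
$\Gamma g_y\in\HH^0_2$;
\item[(b)] $g\in\HH^m_2$.
\end{itemize}
The case $m=0$ is Lemma \ref{energy}. Assume the claim for $m-1$, and let
$\Gamma=\p\,\Gamma'$ be tangential of order $m$, with $\p=\p_x$ or $\p_t$.
Since $b_1$ commutes with $\Gamma$, the derivatives of $g$ in
$F_\Gamma,G_\Gamma$ are tangential derivatives of $g_y$ of order less than
$m$, together with $g_{yy}$ when $m=6$. So $F_\Gamma,G_\Gamma\in\HH^0_2$.

Put $f=\Gamma'g$ and write its equation as $Pf=\ell$. Then
$\p\ell=F_\Gamma+\p_yG_\Gamma+(\p P)f$ is again a source $F+\p_yG$ with
$F,G\in\HH^0_2$. By \eqref{E1}, the difference quotients of $f$ are bounded in
the energy space once they are bounded at $t=0$. For $\p=\p_x$ this is clear.

For $\p=\p_t$, let $f_0,f_1$ be the formal values of $f,f_t$ at $t=0$. By
compatibility, the flux in (N) vanishes on the wall at $t=0$. So
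$\ell-Pf_0=f_1$ at $t=0$, in the weak sense of (N). The time derivative of
$\ell-Pf_0$ is a square integrable source, hence
\[
P(f-f_0)=f_1+F+\p_yG,\qquad \|(F,G)(t)\|_{-N}\le C\sqrt t .
\]
Now \eqref{E1} on $[0,h]$ gives $\|f(h)-f_0\|_{-N}\le Ch$.

In both cases the limit of the quotients solves the differentiated problem,
and the equation at $t=0$ identifies its initial value. This proves (a), and
(b) follows from \eqref{red}.

\textbf{Step 2.} Consider $\p_t^j\p_x^k\p_y^lg$ of order seven with $l\ge1$.
If $k$ is even, then $l$ is odd, and \eqref{red} and (a) put this derivative in
$\HH^0_2$. If $k$ is odd, we apply \eqref{mixed} to
$\p_t^j\p_x^{k-1}\p_y^{l-1}g$. Thus $g_y\in\HH^6_2$. Integration in time gives
$g_y\in\HH^4$, so $g\in\HH^5$ by (a). Finally, a derivative of order six lies
in $\HH^0$ by \eqref{red} and (a) if $k$ is even, and then by \eqref{mixed} if
$k$ is odd.
\end{proof}

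\subsection{Weighted $L^\infty$ estimates for lower order terms}

The next lemma is the maximum principle argument of \cite{MW}.

\begin{lemm}\label{sup}
If $g\in\HH^6$ solves \eqref{L} and $g(0)\in C^2_\sg$, then
\[
|g(t)|_{2,\sg}^2\le|g(0)|_{2,\sg}^2+Ct,\qquad
\inf\yw^\sg g(t)\ge\inf\yw^\sg g(0)-Ct .
\]
\end{lemm}

\begin{proof}
Let $B=(\yw^\sg Z^\al g)_{|\al|\le2}$. By Sobolev embedding and interpolation
in time, $B$ is $C^1$ in $t$ and $C^2$ in $(x,y)$, grows at most polynomially,
and has $B_t$ bounded on the wall. In nondivergence form, $P$ has the
coefficients $b_1$, $b_2-\beta a_y$ and $b$, all in $C^2_0$. Hence
$|PB|\le C(|B|+|B_y|)$ and
\[
P|B|^2=2B\cdot PB-2b|B_y|^2\le C|B|^2 .
\]
For large $N$ and $K$, the function $e^{-Ct}|B|^2-\ep e^{Kt}\yw^N$ is a strict
subsolution that tends to $-\infty$ as $y\to\infty$. Its maximum is attained
at $t=0$ or on the wall, where $|B(t)|^2\le|B(0)|^2+Ct$. Letting $\ep\to0$
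gives the first bound. By that bound and \eqref{L},
$(\p_t+b_1\p_x)(\yw^\sg g)$ is bounded, which gives the second.
\end{proof}

\subsection{Weighted estimates with normal derivatives}

We write $F_\al,G_\al$ for the sources in \eqref{comm} when $\Gamma=\p^\al$.

\begin{lemm}\label{wall}
Let $g\in\HH^6$ solve \eqref{L}, and let $f=\p^\al g$ with $|\al|\le6$. If
$f,F_\al,G_\al\in L^\infty_tL^2_\la$ and $f_y\in L^2_tL^2_\la$, then
\[
\|f(t)\|_\la^2+2\int_0^t\|\sqrt b\,f_y\|_\la^2\,d\tau\le\|f(0)\|_\la^2+Ct^{1/6}.
\]
\end{lemm}

\begin{proof}
If $\al_2=0$, this is \eqref{E2}. Otherwise write $\al_2=2i+e$ and
$h=\p_t^i\p_x^{\al_1}\p_y^eg$. By \eqref{red}, $f=b^{-i}h+r$ with
$r\in\HH^1$. In particular $h_y\in\HH^0_2$. The function $h$ solves
\eqref{comm} with sources in $\HH^0$, because $\p_x^6b_2$ does not occur. It
satisfies (N) if $e=0$ and (D) if $e=1$.

Fix $t$, work on $[0,t]$, and set
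\[
\ep=t^{1/3},\qquad \chi_\ep=\chi(y/\ep),\qquad
\tilde f=\chi_\ep b^{-i}h+(1-\chi_\ep)f=f-\chi_\ep r .
\]
By \eqref{mult}, $\tilde f$ solves $P\tilde f=F+\p_yG$ with (N) or (D), and
$\|F\|_{L^2_tL^2_\la}+\|G\|_{L^\infty_tL^2_\la}\le C/\ep$. Since
$r(\tau,\cdot,y)$ is bounded in $L^2(\mathbb T)$ for $y\le2$,
\[
\|\chi_\ep r\|_{L^\infty_tL^2_\la}\le C\sqrt\ep=Ct^{1/6},\qquad
\|\p_y(\chi_\ep r)\|_{L^2_tL^2_\la}\le C\sqrt t/\ep=Ct^{1/6}.
\]
So $\tilde f$ is bounded in the energy space, and \eqref{E2} gives the claimed
inequality for $\tilde f$, with error $C\sqrt t/\ep$. The last display
transfers it to $f$.
\end{proof}

\subsection{Proof of Proposition \ref{step}}

\textbf{Step 1: the vorticity.}
The first equation of \eqref{lin} is \eqref{L} with $b_1=U$, $a=\bar a$,
$\beta=\bar q^2$ and $b_2=-\sg\zw^{-1}\bar q^2\bar a$. The last three lie in
$L^\infty_t\A\cap\HH^6$, and $\bar a_z\in L^\infty_tC^2_0$ by \eqref{sob}. So
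(H) holds. The formal values of $\p_t^jW$ for $j\le2$ involve at most one time
derivative of the coefficients. By \eqref{jet} they agree near the wall with
those given by \eqref{Cr}, so they satisfy \eqref{ccC}. Lemmas \ref{reg} and
\ref{sup} now give $W\in\HH^6$, $W_z\in\HH^6_2$, and the required bounds on
$|W|_{2,\sg}$ and $q$.

It remains to recover the weight $\gm$. We claim that
\begin{equation}\label{gain}
\|(F_\al,G_\al)\|_{\la+1+\al_2}\le C(1+\|W\|_{6,\la}),\qquad
|\al|\le6,\quad \la\le\gm .
\end{equation}
For $[\p^\al,U]W_x$ this holds because $|Z^\mu U|\le C\zw^{1-\sg}$ for
$\mu\ne0$, and $\sg>2$. Every other term has an extra $\p_z$ on $W$. After
multiplication by $\zw^{1+\al_2+\sg}$ it is bounded by products of
$Z$-derivatives of $b_2,\beta,a$ and $\zw^\sg W$, of total order at most
eight. Lemma \ref{moser}, with $k=2$ and weight $\la-\sg$, gives \eqref{gain}.

Suppose that $W\in L^\infty_tH^6_\la$ with $\la\le\gm-1$. Apply Lemma
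\ref{energy} to $(1-\chi)\p^\al W$, using \eqref{mult} and \eqref{gain}. Near
the wall we already have all the bounds, so we get
$W\in L^\infty_tH^6_{\la+1}$ and $W_z\in L^2_tH^6_{\la+1}$. Starting from
$\la=\gm-n$ with $n$ a large integer, we reach the weight $\gm$ in $n$ steps.
Lemma \ref{wall} then gives
$\|W(t)\|_{6,\gm}^2\le\|W_0\|_{6,\gm}^2+Ct^{1/6}$.

\textbf{Step 2: the density.}
By Step 1 and Lemma \ref{moser}, $V\in L^\infty_tC^1_0\cap L^2_tH^6_{\gm-\sg}$.
Also $V$ vanishes on the wall. We define $\vr$ by characteristics. The vector
$B=(\zw^\sg Z^\al\vr)_{|\al|\le1}$ satisfies $|D_tB|\le C|B|$, so
$|\vr(t)|_{1,\sg}\le e^{Ct}|\vr_0|_{1,\sg}$. Lemma \ref{moser} with $k=1$ gives
\[
\|[\p^\al,D_t]\vr\|_{\gm+\al_2}\le C\big(\|V\|_{6,\gm-\sg}+\|\vr\|_{6,\gm}\big),
\qquad|\al|\le6 .
\]
If $\vr_0$ has bounded support, then $\|\vr\|_{6,\gm}$ is finite by the
regularity theorem quoted after \eqref{tr}. In that case \eqref{tr} and
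Gronwall's inequality give $\|\vr(t)\|_{6,\gm}\le\|\vr_0\|_{6,\gm}+C\sqrt t$.
In general, apply this to $\chi(z/L)\vr_0$ and let $L\to\infty$. \qed

\section{Existence and uniqueness for the original equations}\label{sec4}

Constants now depend only on $\E(0)$ and the parameters of Theorem
\ref{main}. These also bound $u_\infty=\int_0^\infty w_0\,dy$ and $\vr_\infty$
from above and below.

\begin{lemm}\label{phys}
{\rm(i)} If $\E<\infty$, $u|_{y=0}=0$ and $\yw^\sg w\ge\delta$, then
$(w,\vr)\in X^2\times X^1$.

{\rm(ii)} Let a solution of \eqref{Pr} satisfy
$(w,\vr)\in L^\infty_t(X^2\times X^1)$ and $\rho\ge\kappa_1$. Then, uniformly
in $t$,
\begin{equation}\label{uv}
u-u_\infty\in H^6_{\gm-1},\qquad v\in C^2_0,\qquad
Z^\al v\in L^2_{-1}\quad(|\al|\le6,\ \al_1\le5).
\end{equation}
Moreover $w\in\HH^6$ solves \eqref{L} with $(b_1,b_2,\beta)=(u,v,1)$, and
{\rm(H)} holds.
\end{lemm}

\begin{proof}
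(i) We have $\p_x^6u/w=\int_0^y(w_g/w)\,dy'$, so
$\|\p_x^6u\|_{\gm-1}\le C\|w_g\|_\gm$ by \eqref{hardy}. By \eqref{sob},
$\vr\in C^1_\sg$. Hence $|w_y|+|\vr_y|\le Cw/\yw$, and
$\p_x^6w,\p_x^6\vr\in L^2_\gm$.

(ii) The bounds \eqref{uv} follow from \eqref{hardy} and \eqref{sob}; for
$v\in C^2_0$ we use that $\yw^{1/2-\gm}$ is integrable. Induction on $j=1,2,3$
in \eqref{dt} shows that $\p_t^j(u,\vr)$ has $7-2j$ space derivatives in
$\HH^0$, and that $\p_t^j(v,w)$ has $6-2j$. The equation for $w$ is the
$y$-derivative of $D_tu=aw_y$, and $D_tu=0$ on the wall.
\end{proof}

\subsection{Local-in-time existence}

\textbf{Step 1: an invariant set.}
By Lemmas \ref{phys} and \ref{change}, the transformed data $(W_0,\vr_0)$ lie
in $X^2\times X^1$, with $q(0)$ bounded below. They satisfy \eqref{ccC}. Let
$\B$ be the set of pairs $(W,\vr)$ that satisfy \eqref{jet} and, on $[0,T]$,
\[
\N\le K_0,\qquad q\ge\tfrac12\inf q(0),\qquad \rho\ge\kappa_1,\qquad
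\|\p_t^j(W,\vr)\|_{6-2j,-N_j}\le K_j\quad(j=1,2,3).
\]
Take $\Phi\in H^4(\mathbb T\times\mathbb R)$ equal to $(W_1,\vr_1)$ for
$0<z<2$. By Plancherel's theorem, the pair
$(W_0,\vr_0)+\chi\,te^{t\Delta}\Phi$ lies in $\B$ if the $K_j$ are large and
$T$ is small.

Fix such a $K_0\ge\N(0)+1$. Suppose that $(\bar W,\bar\vr)\in\B$ and that the
solution of \eqref{lin} has $\N\le K_0$. Differentiating \eqref{lin} $j-1$
times in $t$ bounds $\p_t^j(W,\vr)$ in some $H^{6-2j}_{-N_j}$, in terms of
$K_0,\dots,K_{j-1}$ alone. We choose $(N_j,K_j)$ accordingly, in the order
$j=1,2,3$, and choose $T$ last. By Proposition \ref{step}, the bounds on $\N$
and $q$ hold for small $T$. The range of $\rho$ is preserved by transport, and
\eqref{jet} follows from \eqref{lin} at $t=0$. Thus
$(\bar W,\bar\vr)\mapsto(W,\vr)$ maps $\B$ into itself.

\textbf{Step 2: contraction.}
By weak-$*$ compactness, $\B$ is complete for the norm of $L^\infty_tL^2_\gm$.
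Take a second element of $\B$, and mark it and its image with a tilde. Since
$|\tilde W_z|+|\tilde W_{zz}|\le CU'$, we have $P(W-\tilde W)=F+\p_zG$ with
(N), where
\[
G=\bar q^2(\bar a-\tilde{\bar a})\tilde W_z,\qquad
|F|+|G|\le C\big(|\bar W-\tilde{\bar W}|+|\bar\vr-\tilde{\bar\vr}|\big).
\]
Since $|\tilde\vr_z|\le CU'$, we also have
\[
|D_t(\vr-\tilde\vr)|=|(V-\tilde V)\tilde\vr_z|\le
C\big(|\bar\vr-\tilde{\bar\vr}|+|W-\tilde W|+|W_z-\tilde W_z|\big).
\]
Therefore \eqref{E1} and \eqref{tr} give
\begin{equation}\label{contr}
\|(W-\tilde W,\vr-\tilde\vr)\|_{L^\infty_tL^2_\gm}\le
C\sqrt T\,\|(\bar W-\tilde{\bar W},\bar\vr-\tilde{\bar\vr})\|_{L^\infty_tL^2_\gm}.
\end{equation}
For small $T$ there is a fixed point, and it solves \eqref{Cr}.

\textbf{Step 3: return to the physical variables.}
By Section \ref{sec2}, the fixed point gives a classical solution of
\eqref{Pr}. Its density takes values in $[2\kappa_1,\kappa_2/2]$. Apply Lemma
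\ref{change} to $W$, $\vr$ and $qW_z$, the last being estimated by Lemma
\ref{moser}. This gives
\begin{equation}\label{crude}
(w,\vr)\in L^\infty_t(X^2\times X^1),\qquad w_y\in L^2_tH^6_\gm .
\end{equation}
By Lemmas \ref{phys} and \ref{sup},
\begin{equation}\label{pw}
|w(t)|_{2,\sg}^2\le|w_0|_{2,\sg}^2+Ct,\qquad \yw^\sg w\ge2\delta-Ct .
\end{equation}
So \eqref{bounds} holds after decreasing $T$. The bound on $\E$ is proved in
Section \ref{ee}.

\subsection{Uniqueness}

By Lemmas \ref{phys} and \ref{change}, two solutions with bounded $\E$ and
\eqref{bounds} give two solutions of \eqref{Cr} in
$L^\infty_t(X^2\times X^1)$, with $q$ and $\rho$ bounded below. The proof of
\eqref{contr} used only these bounds. So the two solutions agree on successive
time intervals of a fixed length.

\subsection{The energy estimate}\label{ee}

All the norms in \eqref{uv} and \eqref{crude} are already bounded, so nothing
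has to be closed here.

\textbf{Step 1: the terms with $\al_1\le5$.}
Put $\|f\|'_\la=\sum'\|Z^\al f\|_\la$. For $|\al|\le6$, $\al_1\le5$ and
$\la\le\sg$, we claim that
\begin{equation}\label{cphys}
\|[\p^\al,D_t]f\|_{\la+\frac12+\al_2}\le C\big(\|f\|'_\la+\|f\|_{6,\gm}\big).
\end{equation}
Each term is a product of two factors of total order at most seven. We bound
the factor of order at most three by \eqref{sob}, and use \eqref{uv}. The only
term containing $\p_x^6f$ is $w\,\p_x^6f$, for $\al=(5,1)$. Its norm is at most
$C\|\p_x^6f\|_{3/2}$. This proves \eqref{cphys}.

For $f=w$ and $\la=\gm$, this gives $F_\al\in L^\infty_tL^2_{\gm+\al_2}$. The
same product estimate bounds $G_\al=[\p^\al,a]w_y$. By Lemma \ref{wall},
\begin{equation}\label{s1}
\|Z^\al w(t)\|_\gm^2+2\int_0^t\|\sqrt a\,Z^\al w_y\|_\gm^2\,d\tau
\le\|Z^\al w_0\|_\gm^2+Ct^{1/6}.
\end{equation}
For $f=\vr$, \eqref{cphys} and \eqref{tr} turn a bound on $\|\vr\|'_\la$ into a
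bound with weight $\min(\la+\frac12,\sg)$. Starting from $\la=\gm$, we reach
$\sg$ in finitely many steps, and the last step gives
\begin{equation}\label{s2}
\|Z^\al\vr(t)\|_\sg^2\le\|Z^\al\vr_0\|_\sg^2+Ct .
\end{equation}

\textbf{Step 2: the good unknowns.}
Put $\xi=\p_x^6u$ and $J=aw_y$, so that $D_tu=J$ and $D_tw=J_y$. By the product
estimate of Step 1, every $f\in H^6_\la$ satisfies
\[
\p_x^6D_tf=D_t\p_x^6f+f_y\,\p_x^6v+R_f,\qquad \|R_f\|_\la\le C\|f\|_{6,\la}.
\]
Let $f=w$ or $\vr$, and let $\theta=f_y/w=O(\yw^{-1})$. Subtract $\theta$ times
the identity for $u-u_\infty$ from the identity for $f$. The terms with
$\p_x^6v$ cancel. Also
\[
D_t\theta=\frac{\p_yD_tf}{w}-f_x+\theta u_x-\theta\frac{J_y}{w}
=\frac{\p_yD_tf}{w}+O(\yw^{-1}).
\]
We know that $\xi,R_u\in L^\infty_tL^2_{\gm-1}$ and
$\p_x^6J\in L^2_tL^2_\gm$. Writing $\equiv$ for equality modulo
$L^2_tL^2_\gm$, we obtain
\[
D_tf_g\equiv\p_x^6D_tf-\frac{\xi}{w}\,\p_yD_tf .
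\]
For $f=\vr$ the right side is zero, and \eqref{tr} gives
\begin{equation}\label{s3}
\|\vr_g(t)\|_\gm^2\le\|\vr_g(0)\|_\gm^2+C\sqrt t .
\end{equation}
For $f=w$ we use $\p_y(\xi/w)=w_g/w$ and the boundedness of $J_y/w$:
\[
D_tw_g\equiv\p_y\big(\p_x^6J-\xi J_y/w\big)=\p_y(a\,\p_yw_g+G),\qquad
G=[\p_x^6,a]w_y+a\,\p_y(\theta\xi)-\xi J_y/w .
\]
Here $G\in L^\infty_tL^2_\gm$ and $\p_yw_g\in L^2_tL^2_\gm$. Condition (N)
holds because $J$ and $\xi$ vanish on the wall. By \eqref{E2},
\begin{equation}\label{s4}
\|w_g(t)\|_\gm^2+2\int_0^t\|\sqrt a\,\p_yw_g\|_\gm^2\,d\tau
\le\|w_g(0)\|_\gm^2+C\sqrt t .
\end{equation}

\textbf{Step 3: conclusion.}
The sum of \eqref{pw} and \eqref{s1}--\eqref{s4} is the first inequality in
\eqref{sharp}. Put $S=\E(0)+CT^{1/6}$. Then $\sup_{[0,T]}\E\le S$,
$\int_0^T\D_\rho\le S/2$ and $\int_0^T\D\le\kappa_2S/4$. For small $T$ this
gives the second inequality in \eqref{sharp}, and also \eqref{two} when
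$\kappa_2<4$. For any $\kappa_2$, \eqref{two} holds on a shorter interval
because $\int_0^T\D\to0$ as $T\to0$. Theorem \ref{main} is proved. \qed

\appendix
\section{Some weighted inequalities and energy estimates}\label{appA}

We use Hardy's inequalities
\begin{equation}\label{hardy}
\Big\|\int_y^\infty f\,dy'\Big\|_{\la-1}\le C\|f\|_\la\quad(\la>\tfrac12),\qquad
\Big\|\int_0^yf\,dy'\Big\|_{\la-1}\le C\|f\|_\la\quad(\la<\tfrac12).
\end{equation}
Sobolev embedding on the rescaled strips $2^n\le\yw\le2^{n+1}$ gives
\begin{equation}\label{sob}
|f|_{0,\la+\frac12}\le C\|f\|_{2,\la}.
\end{equation}
Fourier series in $x$ and interpolation on unit intervals in $y$ give
\begin{equation}\label{mixed}
\|f_{xy}\|_\la\le C\big(\|f_{xx}\|_\la+\|f_{yy}\|_\la\big).
\end{equation}

\begin{lemm}[Moser's inequality]\label{moser}
Let $k\in\{1,2\}$, $\la\in\mathbb R$ and $\sum_i(|\al^i|-k)_+\le6-k$. Then
\[
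\Big\|\prod_iZ^{\al^i}f_i\Big\|_\la\le C\sum_i\|f_i\|_{6,\la},
\]
where $C$ depends on the norms $|f_i|_{k,0}$. The condition on the orders
holds if each $|\al^i|\le6$ and $\sum_i|\al^i|\le6+k$.
\end{lemm}

\begin{proof}
Rescale the strip $2^n\le\yw\le2^{n+1}$ to unit size. Factors of order at most
$k$ are bounded, so we may assume $m=\sum_i(|\al^i|-k)_+>0$. Apply the
Gagliardo--Nirenberg inequality
$\|\nabla^jh\|_{L^{2m/j}}\le C\|h\|_{L^\infty}^{1-j/m}\|h\|_{H^m}^{j/m}$
\cite{Nir} to the $k$-th derivatives of the other factors. By H\"older's
inequality, the product is bounded in $L^2$ by $C\sum_i\|f_i\|_{H^6}$ on the
strip. Square, multiply by $2^{n(2\la+1)}$, and sum over $n$.
\end{proof}

Since $\gm-\sg<-\frac12$, the space $\A$ contains the constants. By Lemma
\ref{moser} it is closed under products and under composition with smooth
functions.

\begin{lemm}[Change of variable]\label{change}
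Assume that $w\in X^2$, $\inf\yw^\sg w>0$ and $\int_0^\infty w\,dy=u_\infty$.
Then passing from $(x,y)$ to $(x,z)$ preserves $X^1$ and $X^2$. The same holds
in the other direction if $W\in X^2$ and $\inf q>0$. In both cases $q$ and
$\zw/\yw$ are bounded above and below. The new $H^6_\gm$ norm of $f$ is at most
$C(1+\|f\|_{6,\gm})$, where $C$ depends on $f$ only through $|f|_{1,\sg}$.
\end{lemm}

\begin{proof}
Let $s$ be the old vertical variable and $\zeta$ the new one. Put
$\theta=\langle\zeta\rangle/\langle s\rangle$. In the two cases,
\[
\theta=\Big(\frac{\yw^{\sg-1}}{u_\infty}\int_y^\infty w\,dy'\Big)^{-1/(\sg-1)}
\qquad\text{and}\qquad
\theta=\frac1{\zw}\Big(1+\int_0^z\frac{dz'}{q}\Big).
\]
So $\theta$ is bounded above and below, and $\theta\in\A$ by \eqref{hardy}. The
derivative $\zeta_s=\theta+\langle s\rangle\theta_s$ equals $w/U'(z)$ or $1/q$,
and is also bounded above and below. The new $\p_x$ and
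$\langle\zeta\rangle\p_\zeta$ are
\[
\p_x-\frac{\theta_x}{\zeta_s}\langle s\rangle\p_s,\qquad
\frac{\theta}{\zeta_s}\langle s\rangle\p_s .
\]
Hence a new derivative of $f$ of order $n\ge1$ is a sum of bounded functions
times products $Z^{\al^0}f\prod_{i\ge1}Z^{\al^i}\theta$ with
$\sum_{i\ge0}(|\al^i|-1)_+\le n-1$. The pointwise bounds follow at once. For
the $L^2$ bounds, apply Lemma \ref{moser} with $k=1$ and $\la=\gm-\sg$ to
$\theta$ and $\langle s\rangle^\sg f$.
\end{proof}

Now let $P=\p_t+b_1\p_x+c\,\p_y-\p_y(b\,\p_y)$, where $b>0$ and
$b_1,\p_xb_1,c,b,1/b$ are bounded. We consider $Pf=F+\p_yG$ with one of the
conditions
\[
\text{(N)}\quad(bf_y+G)|_{y=0}=0,\qquad\qquad\text{(D)}\quad f|_{y=0}=0 .
\]
Condition (N) means that the weak formulation holds, with no boundary term,
for test functions that need not vanish on the wall. If $\phi(t,x,y)$ is
Lipschitz, then $\phi f$ satisfies the same condition, with the sources
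\begin{equation}\label{mult}
\phi F-\phi_yG+(\phi_t+b_1\phi_x+c\phi_y)f-b\phi_yf_y
\qquad\text{and}\qquad \phi G-b\phi_yf .
\end{equation}

\begin{lemm}[Parabolic energy estimate]\label{energy}
Let $f(0)\in L^2_\la$ and $F,G\in L^2_tL^2_\la$. There is a unique weak
solution with $f,f_y\in L^2_tL^2_\la$. It belongs to $C_tL^2_\la$, and
\begin{gather}
M:=\|f\|_{L^\infty_tL^2_\la}+\|f_y\|_{L^2_tL^2_\la}\le
C\big(\|f(0)\|_\la+\|F\|_{L^1_tL^2_\la}+\|G\|_{L^2_tL^2_\la}\big),\label{E1}\\
\|f(t)\|_\la^2+2\int_0^t\|\sqrt b\,f_y\|_\la^2\,d\tau\le\|f(0)\|_\la^2
+CM\sqrt t\,\big(M+\|F\|_{L^2_tL^2_\la}+\|G\|_{L^\infty_tL^2_\la}\big).\label{E2}
\end{gather}
\end{lemm}

\begin{proof}
Testing with $\yw^{2\la}f$ gives
\[
\frac{d}{dt}\|f\|_\la^2+2\|\sqrt b\,f_y\|_\la^2\le
C(\|f\|_\la+\|f_y\|_\la)(\|f\|_\la+\|G\|_\la)+2\|f\|_\la\|F\|_\la ,
\]
which implies both estimates. To justify this, mollify in $x$. By Friedrichs'
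lemma, the commutator of the mollifier with $b_1\p_x$, applied to $f$, tends to
zero in $L^2_tL^2_\la$. The mollifications therefore converge in
$C_tL^2_\la$, and the inequality passes to the limit. This also gives
uniqueness.

For existence, add $-\ep\p_x^2$ to $P$. The associated bilinear form on the
weighted $H^1$ space is bounded, measurable in $t$, and coercive modulo
$L^2_\la$. Lions' theorem \cite[Theorem 10.9]{Bre} gives a weak solution for
any such form. Since \eqref{E1} is uniform in $\ep$, we may pass to a weak
limit.
\end{proof}

By uniqueness, a solution known only with a smaller weight gains the weight
$\la$ as soon as its data and sources have that weight.

Finally, let $D_t=\p_t+\mathbf b\cdot\nabla$, where $\mathbf b$ is bounded,
Lipschitz in space, and tangent to the wall. Every locally square integrable
solution of $D_tf=F$ is given by integration along characteristics. The flow
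moves points by $O(t)$ and has Jacobian $e^{O(t)}$, so
\begin{equation}\label{tr}
\|f(t)\|_\la\le e^{Ct}\Big(\|f(0)\|_\la+\int_0^t\|F\|_\la\,d\tau\Big).
\end{equation}
We also use that transport by a field in $L^2_tH^6(\mathbb R^2)$ takes data in
$H^6(\mathbb R^2)$ to a solution in $C_tH^6(\mathbb R^2)$
\cite[Theorem 3.19]{BCD}. By extension and finite speed of propagation, the
same holds on bounded parts of $\Omega$.

\section{Compatibility of the data and the constant in \eqref{two}}\label{appB}

\textbf{Condition \eqref{cc} is necessary.}
Consider a solution with bounded $\E$ and \eqref{bounds}. By Lemma \ref{phys},
$w\in\HH^6$ and $w_y=0$ on the wall. For $j\le2$, interpolation shows that
$\p_t^jw$ is continuous in time with values in $H^{7/4}_{\rm loc}$. So the
identities $\p_t^jw_y|_{y=0}=0$ persist at $t=0$. For example,
$w_0=2\delta\yw^{-\sg}$ with constant density meets all the other hypotheses,
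but admits no such solution.

\medskip\noindent
\textbf{For $\kappa_2>4$, the time in \eqref{two} cannot depend only on
$\E(0)$ and the parameters.}
Take $\rho_0=\vr_\infty=\kappa_2/2$ and $|\mathbb T|=1$. Fix a smooth profile
$w^s(y)\ge3\delta\yw^{-\sg}$ that is constant near $y=0$ and is a multiple of
$\yw^{-\sg}$ for large $y$. Let $\E^s$ be its energy, and put
\[
w_0^n=w^s+p_n,\qquad p_n=n^{-7}\big(\phi(y)\sin ny\big)',\qquad
\phi\in C_c^\infty(0,\ep).
\]
Then $p_n\to0$ in $H^5$, $\p_y^6p_n\rightharpoonup0$, and
$\|\p_y^6p_n\|_{L^2}^2\to K=\frac12\|\phi\|_{L^2}^2$. For large $n$ these data
satisfy the hypotheses of Theorem \ref{main}, with the same $u_\infty$, and
\[
\E_n(0)\to E\le\E^s+(1+\ep)^{2\gm+12}K .
\]
After multiplying $p_n$ by suitable factors tending to $1$, we may assume that
$\E_n(0)=E$.

By uniqueness, the solutions are independent of $x$ and solve
$\vr_\infty w_t=w_{yy}$ with the Neumann condition. Let $p_n(t)$ be the
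evolution of $p_n$ under this equation, and fix any $T>0$. Plancherel's theorem
for the even extension shows that $\p_y^7p_n\rightharpoonup0$ in
$L^2(0,T;L^2)$, and that
\[
\int_0^T\|\p_y^7p_n\|_{L^2}^2\,dt
=\frac{\vr_\infty}2\Big(\|\p_y^6p_n(0)\|_{L^2}^2-\|\p_y^6p_n(T)\|_{L^2}^2\Big)
\longrightarrow\frac{\kappa_2K}4 .
\]
Hence $\liminf_n\int_0^T\D_n\,dt\ge\kappa_2K/4$. This exceeds $E$ if we choose
$\ep$ small and then $K$ large. So for every $T>0$, \eqref{two} fails for
large $n$.

\end{document}
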